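\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textsc{The $p$-rank of cyclotomic function fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

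\begin{document}
\maketitle

\begin{abstract}
\noindent
Fix a finite field $\F_q$ of characteristic $p$. We determine the asymptotic size of the Hasse--Witt invariant, or $p$-rank, of the $N$-th cyclotomic function field: it is $(1+o(1))\varphi(N)d/2$, where $d\to\infty$ is the degree of the radical of $N$. In particular, the ratio of $p$-rank to genus tends to $1$ along squarefree conductors. More precisely, for every modulus and almost every Dirichlet character, the number of unit roots of the $L$-function is given by a digit sum formula. When $q=p$, we deduce that almost all Dirichlet characters satisfy Goss's Riemann hypothesis at every $p$-adic exponent.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A=\F_q[T]$. Adjoining the $N$-torsion of the Carlitz module to $\F_q(T)$ gives the cyclotomic function field $K_N$, with Galois group $(A/N)^\times$. Its genus $g_N$ follows from the work of Hayes \cite{Hay}, and determines the prime-to-$p$ torsion of its Jacobian over $\overline{\F}_q$. The $p$-primary torsion is $(\Q_p/\Z_p)^{\lambda_N}$ for an integer $0\leq\lambda_N\leq g_N$, the \emph{Hasse--Witt invariant}.

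The problem of determining $\lambda_N$, and its counterpart $\lambda_N^+$ for the maximal real subfield, was taken up by Shiomi. He studied when it vanishes \cite{Shi1}, gave a criterion for $\lambda_N=g_N$ when $N$ is prime \cite{Shi2}, and found formulas for conductors of degree two \cite{Shi3}. The Deuring--Shafarevich formula reduces the problem to squarefree $N$, but gives no information there. To our knowledge, even the order of magnitude of $\lambda_N$ was unknown for $q>2$. We solve the problem asymptotically, for every $q$ and every conductor.

\begin{theorem}\label{thm:main}
Let $N\in A$ be monic and nonconstant, let $d$ be the degree of its radical, and put $\eta=2^{-q}$. Then
\[
\lambda_N=\frac{\varphi(N)\,d}{2}\bigl(1+O(d^{-\eta})\bigr),
\qquad
\lambda_N^+=\frac{\varphi(N)\,d}{2(q-1)}\bigl(1+O(d^{-\eta})\bigr),
\]
with implied constants depending only on $q$. Consequently, if $g_N>0$, then
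\[
\frac{\lambda_N}{g_N}=\frac{d}{\deg N}+O\bigl((\deg N)^{-\eta}\bigr).
\]
\end{theorem}

This comes from an exact statement about individual characters. For a Dirichlet character $\chi$ modulo $N$, let $\gamma(\chi)$ be the degree of the reduction of $L(u,\chi)$ at a fixed prime above $p$, and let $s(\chi)$ be the base~$q$ digit sum of $\chi$. Both are defined in Section~\ref{sec:background}. There is a standard upper bound
\begin{equation}\label{eq:digit-bound}
\gamma(\chi)\ \leq\ b(\chi):=\min_{i\geq0}\left\lfloor\frac{s(\chi^{p^i})}{q-1}\right\rfloor,
\end{equation}
which we call the \emph{digit bound}.

\begin{theorem}\label{thm:characters}
For every $N$ as above, all but $O(\varphi(N)d^{-\eta})$ characters $\chi$ modulo $N$ satisfy $\gamma(\chi)=b(\chi)$.
\end{theorem}

Bounds of this kind were known to be attained generically. Bouw \cite{Bou} proved this for cyclic covers of $\mathbb P^1$ with generic branch points when $p$ is large, and Blache \cite{Bla} recently proved that generic abelian covers of $\mathbb P^1$ of order prime to $p$ are $\mu$-ordinary. Similarly, by Sheats \cite{She} and B\"ockle \cite[Thm.~1.2(a)]{Boc}, the same digit formula gives the degree of $\sum_{f\text{ monic}}f^mu^{\deg f}\in A[u]$ before reduction modulo a prime of $A$. In Theorem~\ref{thm:characters} the branch points are the roots of the given polynomial $N$, so they cannot be moved or degenerated. Exceptional characters do occur (Example~\ref{ex:exceptions}).

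Our last result concerns Goss's $L$-series in characteristic $p$. His Riemann hypothesis \cite{Gos} asks that, at each exponent $y\in\Z_p$, all but finitely many zeros be simple with distinct absolute values. For the zeta function of $A$ this is due to Wan \cite{Wan}, Diaz-Vargas \cite{DV} and Sheats \cite{She}; see \cite{KMU} for zeta functions of ordinary curves.

\begin{theorem}\label{thm:goss}
Suppose $q=p$. For all but $O(\varphi(N)d^{-\eta})$ characters $\chi$ modulo $N$, the following holds for every $y\in\Z_p$. The Goss $L$-series $L(u,y,\bar\chi)$ has exactly $b(\chi)$ zeros with $|u|\leq1$, and all its other zeros are simple, have distinct absolute values, and lie in $\F_p(\bar\chi)(\!(1/T)\!)$.
\end{theorem}

The valuations of these zeros are given in Proposition~\ref{prop:slopes}.

\subsection{Notation and conventions}

We write $q=p^e$ and $\varphi(N)=\#(A/N)^\times$. We fix $\overline{\Q}_p$ and identify its residue field with $k=\overline{\F}_q$. All implied constants, and the positive constants denoted by $c$, depend only on $q$. For a finite set $X$ of integers, $\|X\|$ is the sum of its elements. We use $0^0=1$.

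\subsection{Background}\label{sec:background}

\subsubsection*{Cyclotomic function fields}

See \cite{Hay,Ros} for the following facts. A character modulo $N$ is a homomorphism $\chi\colon(A/N)^\times\to\overline{\Q}_p^\times$, extended by zero to $A$. It is \emph{even} if it is trivial on $\F_q^\times$; the even characters are those of the maximal real subfield. Put
\[
L(u,\chi)=\sum_{f\text{ monic}}\chi(f)u^{\deg f}.
\]
Its reduction is a polynomial over $k$, whose degree we denote by $\gamma(\chi)$. For $\chi\neq1$ we have $L(u,\chi)=L^*(u,\chi)\prod_v(1-\chi(v)u^{\deg v})$, where $L^*$ is the Artin $L$-function and $v$ runs over the places dividing $N\infty$ at which $\chi$ is unramified. The numerator of the zeta function of $K_N$ is $\prod_{\chi\neq1}L^*(u,\chi)$, and $\lambda_N$ is the degree of its reduction modulo $p$.

Let $N_0$ be the radical of $N$. Separating the primes of degree at most $\log_qd$ from the others gives the usual estimates
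\begin{equation}\label{eq:mertens}
\sum_{P\mid N}\frac{\deg P}{q^{\deg P}-1}\ll\log 2d,
\qquad
\frac{q^d}{\varphi(N_0)}\ll\log 2d.
\end{equation}
The proportion of characters unramified at $P\mid N$ is at most $1/(q^{\deg P}-1)$, and $\gamma(1)=d$. Hence
\begin{equation}\label{eq:lambda}
\lambda_N=\sum_\chi\gamma(\chi)+O(\varphi(N)\log2d),
\qquad
\lambda_N^+=\sum_{\chi\text{ even}}\gamma(\chi)+O(\varphi(N)\log2d).
\end{equation}
The genus is given by
\begin{equation}\label{eq:genus}
2g_N-2=\varphi(N)\Bigl(\deg N-\sum_{P\mid N}\frac{\deg P}{q^{\deg P}-1}-\frac{q}{q-1}\Bigr).
\end{equation}

\subsubsection*{Digit vectors}

Let $S\subset k$ be a set of $d$ points and let $\Omega=\{0,\ldots,q-1\}^S$. For $n\in\Z_{\geq0}^S$, write
\[
|n|=\sum_{a\in S}n_a,\qquad E_n(x)=\prod_{a\in S}(x-a)^{n_a}.
\]
For $0\leq i\leq e$, let $\rho_i$ be the permutation of $\{0,\ldots,q-1\}$ given by
\[
\rho_i(p^ih+v)=h+p^{e-i}v\qquad(0\leq v<p^i).
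\]
It rotates the $e$ digits in base $p$. For $n\in\Omega$ put $s_i(n)=\sum_a\rho_i(n_a)$, so that $s_0(n)=s_e(n)=|n|$.

Now take $S$ to be the set of roots of $N$. The reduction $\bar\chi\colon A\to k$ of a character factors through $A/N_0$, and every $k$-valued character modulo $N_0$ has the same number of lifts. On the factor $A/P$, it has the form $f\mapsto f(a)^m$, where $a$ is a chosen root of $P$ and $1\leq m\leq q^{\deg P}-1$. Expanding $m$ in base $q$, we find a unique $n=n(\chi)\in\Omega$ with
\[
\bar\chi(f)=\prod_{a\in S}f(a)^{n_a}\qquad\text{for all }f\in A.
\]
We define $s(\chi)=|n(\chi)|$. From $f(a)^q=f(a^q)$ we obtain
\begin{equation}\label{eq:rotation}
s(\chi^{p^{e-i}})=s_i(n(\chi))\qquad(0\leq i\leq e).
\end{equation}

\begin{definition}
A vector $n\in\Omega$ is \emph{minimal} if $s_i(n)\geq|n|$ for all $i$. It is \emph{degenerate} if $E_n$ has a nonzero multiple $F\in k[x]$ with
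\[
\deg F<|n|+\left\lfloor\frac{|n|}{q-1}\right\rfloor
\]
in which no monomial $x^m$ with $m\equiv-1\pmod q$ occurs.
\end{definition}

The next proposition is a case of the trace formula of Dwork \cite{Dwo} and Anderson \cite{And}. We include the short proof.

\begin{proposition}\label{prop:criterion}
Let $n\in\Omega$ and $j=\lfloor|n|/(q-1)\rfloor$. The series $\sum_{f\text{ monic}}u^{\deg f}\prod_af(a)^{n_a}$ is a polynomial of degree at most $j$. Its degree is less than $j$ if and only if $n$ is degenerate.
\end{proposition}

\begin{proof}
Lift $E_n$ to a monic polynomial $E$ over the Witt vectors of $k$. Let $U$ be the linear map sending $x^m$ to $x^{m/q}$ if $q\mid m$, and to $0$ otherwise. Since $|n|+j<q(j+1)$, the map $\Psi\colon h\mapsto U(Eh)$ is an endomorphism of the span of $x,\ldots,x^j$.

Put $E^{[m]}(x)=E(x)E(x^q)\cdots E(x^{q^{m-1}})$, so that $\Psi^m(h)=U^m(E^{[m]}h)$. As $\deg E^{[m]}<(j+1)(q^m-1)$, the trace of $\Psi^m$ is the sum of the coefficients of $E^{[m]}$ at the positive multiples of $q^m-1$. Orthogonality therefore gives
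\[
\sum_{\xi^{q^m}=\xi}E^{[m]}(\xi)=q^mE(0)^m+(q^m-1)\Tr\Psi^m.
\]
Multiply by $u^m/m$, sum over $m\geq1$ and exponentiate. This yields
\[
\prod_{P}\Bigl(1-u^{\deg P}\prod_{\xi}E(\xi)\Bigr)^{-1}
=\frac{\det(1-u\Psi)}{(1-qE(0)u)\det(1-qu\Psi)},
\]
where $P$ runs over the primes of $A$ and $\xi$ over the Teichm\"uller lifts of the roots of $P$. Modulo $p$, the left side is the series in the statement, with $u$ replaced by $(-1)^{|n|}u$. The right side is $\det(1-u\Psi)$. Finally, for $h\in k[x]$ of degree less than $j$, we have $\Psi(xh)=0$ exactly when $E_nh$ has no monomial with exponent $\equiv-1\pmod q$.
\end{proof}

Applying Frobenius to the coefficients shows that $\gamma(\chi^p)=\gamma(\chi)$. Thus Proposition~\ref{prop:criterion} implies \eqref{eq:digit-bound}.

\begin{example}\label{ex:exceptions}
If $q=2$, a polynomial without odd monomials is a square. If it is divisible by $E_n$, then it is divisible by $E_n^2$, so no vector is degenerate. If $q>2$, take $S=\F_{q^m}$ and $n=(1,\ldots,1)$. This vector is minimal, and $F=E_n=x^{q^m}-x$ shows that it is degenerate. The corresponding character modulo $T^{q^m}-T$ has $\gamma(\chi)<b(\chi)$.
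\end{example}

\section{Proving that degenerate vectors are rare}

The results of the introduction all rest on the following theorem. It makes no assumption on the position of the points.

\begin{theorem}\label{thm:rare}
Let $S\subset k$ be any set of $d\geq2$ points. A uniformly random $n\in\Omega$ is both minimal and degenerate with probability $O(d^{-2\eta}\log^3d)$.
\end{theorem}

The multiples of $E_n$ without monomials of exponent $\equiv-1\pmod q$ form a lattice over $k[x^q]$, whose rank $q-1$ does not depend on $d$. Degeneracy means that this lattice has an unusually short vector. We first use Wronskians to show that, with $e$ explicit exceptions, every fixed nonzero subspace has large covolume on average over $n$. It follows that a subspace of small covolume, chosen as a function of $n$, almost always changes when a few digits of $n$ are resampled. We apply this twice: to show that the lattice is nearly balanced, and to show that its shortest vector has few extra zeros in $S$. The last few vanishing conditions then remove the remaining imbalance.

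The lattice is an explicit variant of the bundles used by Raynaud \cite{Ray} and Tamagawa \cite{Tam} to study $p$-ranks of cyclic covers of a fixed, possibly punctured, curve. The resampling is an exchangeable pair in the sense of Stein (cf.~\cite{Cha}), and the count of extra zeros resembles the Johnson bound in coding theory.

\subsubsection*{Lattices of polynomials}

Put $\cK=k(x^q)$. In this section, \emph{subspace} means $\cK$-subspace of $k(x)$. For a subspace $W$ and $a\in k$, let
\[
\Sigma_a(W)\subset\{0,\ldots,q-1\}
\]
be the set of residues modulo $q$ of the orders $\ord_aF$, for $0\neq F\in W$.

This set has exactly $w=\dim W$ elements. Indeed, elements whose orders are distinct modulo $q$ are independent. Conversely, the projection of $W\subset\bigoplus_{m<q}\cK(x-a)^m$ to the coordinates in $\Sigma_a(W)$ is injective. In the same way, the degrees of the nonzero elements of $W$ fill exactly $w$ classes modulo $q$.

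For $n\in\Z_{\geq0}^S$, let $W(n)=W\cap E_nk[x]$. Choose an element of $W(n)$ of least degree in each of these $w$ classes. Call these elements $F_1,\ldots,F_w$, with degrees $m_1<\cdots<m_w$, and write
\[
m_i(W,n)=m_i,\qquad D_W(n)=m_1+\cdots+m_w.
\]
Cancelling leading terms shows that the $F_i$ form a basis of $W(n)$ over $k[x^q]$, and $\deg\sum r_iF_i=\max\deg(r_iF_i)$ for $r_i\in k[x^q]$. This has three consequences.
\begin{enumerate}
\item[(a)] An element of $W(n)$ of degree less than $m_{i+1}$ lies in the span of $F_1,\ldots,F_i$.
\item[(b)] If $G_1,\ldots,G_w\in W(n)$ are independent and ordered by degree, then $\deg G_i\geq m_i$.
\item[(c)] For an integer $M\geq m_w$, the elements of $W(n)$ of degree less than $M$ form a $k$-vector space of dimension $\sum_i\lceil(M-m_i)/q\rceil$.
\end{enumerate}

\begin{lemma}\label{lem:index}
We have
\[
D_W(n)=D_W(0)+q\sum_{a\in S}\#\{0\leq m<n_a : m\bmod q\in\Sigma_a(W)\}.
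\]
\end{lemma}

\begin{proof}
By (c) with $M$ large, $D_W(n)-D_W(0)=q\dim_kW(0)/W(n)$. Raising $n_a$ by one imposes one linear condition if $W(n)$ has an element of order exactly $n_a$ at $a$, and none otherwise. Since we may multiply by integral powers of the elements $(x-a')^q\in\cK$, $a'\in k$, such an element exists precisely when $n_a\bmod q\in\Sigma_a(W)$.
\end{proof}

\begin{definition}
For $0\leq i\leq e$ put
\[
B_i=\bigoplus_{0\leq m\leq p^i-2}k(x^{p^i})\,x^m,
\]
so that $0=B_0\subset B_1\subset\cdots\subset B_e=:B$. These subspaces are called \emph{standard}. All other subspaces of $B$ are called \emph{nonstandard}.
\end{definition}

The polynomials in $B_i$ are those without monomials of exponent $\equiv-1\pmod{p^i}$. The space $B_i$ is invariant under translations of $x$, so for every $a$,
\[
\Sigma_a(B_i)=\{0\leq m<q : m\not\equiv-1\bmod p^i\}.
\]
For $n\in\Omega$ we normalize as follows:
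\[
\sigma(n)=\frac{q|n|}{q-1},\qquad
\delta_W(n)=D_W(n)-\sigma(n)\dim W,\qquad
\mu_i(n)=\frac{\delta_{B_i}(n)}{\dim B_i}\quad(1\leq i\leq e).
\]
Thus $\sigma(n)+\mu_i(n)$ is the mean of the numbers $m_h(B_i,n)$. Write $Q=p^i$ and let $v_a$ be the remainder of $n_a$ modulo $Q$. Since $\dim B_i=q(Q-1)/Q$, Lemma~\ref{lem:index} gives
\begin{equation}\label{eq:mu}
\mu_i(n)=\frac{q-2}{2}+\sum_{a\in S}\Bigl(\frac{v_a}{Q-1}-\frac{n_a}{q-1}\Bigr)
=\frac{q-2}{2}+\frac{Q\,(s_i(n)-|n|)}{(Q-1)(q-1)}.
\end{equation}
In particular $\mu_e=(q-2)/2$ is constant.

\subsubsection*{Wronskians and digits}

\begin{lemma}\label{lem:digits}
Let $\cE$ be a nonempty proper subset of $\{0,\ldots,q-1\}$ that is closed under lowering base~$p$ digits. Then
\[
\Delta_q(\cE):=\sum_{m\in\cE}(q-2-2m)\geq0.
\]
Equality forces $\cE=\{0\leq m<q : m\not\equiv-1\bmod p^i\}$ for some $1\leq i\leq e$.
\end{lemma}

\begin{proof}
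We use induction on $e$, the case $e=0$ being vacuous. Put $q'=q/p$ and $\cE_r=\{m:r+pm\in\cE\}$ for $0\leq r<p$. These subsets of $\{0,\ldots,q'-1\}$ are closed under lowering digits and decrease with $r$. Moreover,
\[
\Delta_q(\cE)=\sum_{r=0}^{p-1}\bigl(p\,\Delta_{q'}(\cE_r)+2(p-1-r)\#\cE_r\bigr).
\]
Let $h\leq p-1$ be the number of $r$ for which $\cE_r$ is the full set. The full set has $\Delta_{q'}=-q'$, so the terms with $r<h$ add up to $q'h(p-1-h)\geq0$. The other terms are nonnegative by induction.

If $h=0$, the term $r=0$ is positive, since $\cE_0\neq\emptyset$. Equality therefore forces $h=p-1$ and $\Delta_{q'}(\cE_{p-1})=0$. If $\cE_{p-1}$ is empty, we get $i=1$. Otherwise we apply the induction hypothesis to $\cE_{p-1}$.
\end{proof}

\begin{proposition}\label{prop:stable}
If $W\subset B$ is nonstandard, then the mean of $\delta_W$ over $\Omega$ is at least $d/2$.
\end{proposition}

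\begin{proof}
Let $w=\dim W$. A uniform digit exceeds $m$ with probability $(q-1-m)/q$, and $\sigma$ has mean $qd/2$. Hence Lemma~\ref{lem:index} gives
\begin{equation}\label{eq:mean}
\Ex\,\delta_W=D_W(0)+\sum_{a\in S}\Bigl(\frac{w(q-2)}{2}-\|\Sigma_a(W)\|\Bigr).
\end{equation}

Let $\partial^{(m)}$ be the $m$-th Hasse derivative in $x$. It is $k(x^{p^i})$-linear when $m<p^i$, and the matrix $(\partial^{(m)}x^l)_{0\leq m,l<q}$ is unitriangular. So if $F_1,\ldots,F_w$ is the basis of $W(0)$ chosen above, the vectors $(\partial^{(m)}F_1,\ldots,\partial^{(m)}F_w)$ with $m<q$ span $k(x)^w$. Let $\cE$ be the set of those $m$ for which this vector is not in the $k(x)$-span of the earlier ones. This is the set of generic orders of the linear system spanned by the $F_l$. The $p$-adic criterion \cite[Cor.~1.9]{SV} states that if $m\in\cE$ and $p\nmid\binom{m}{m'}$, then $m'\in\cE$. As $\#\cE=w<q$, Lucas's theorem shows that Lemma~\ref{lem:digits} applies to $\cE$.

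The Wronskian $\det(\partial^{(m)}F_l)_{m\in\cE,\,l\leq w}$ is a nonzero polynomial of degree at most $D_W(0)$. Given $a\in S$, choose a basis of $W$ whose orders at $a$ are the elements of $\Sigma_a(W)$. Its Wronskian has order at least $\|\Sigma_a(W)\|-\|\cE\|$ at $a$. The $F_l$ are combinations of this basis with coefficients in $\cK$ that are regular at $a$, so the same bound holds for their Wronskian. Summing over $a$ gives
\[
\sum_{a\in S}\|\Sigma_a(W)\|\leq D_W(0)+d\,\|\cE\|.
\]
With \eqref{eq:mean}, we obtain $\Ex\,\delta_W\geq d\,\Delta_q(\cE)/2$. Since $\Delta_q(\cE)$ is a nonnegative integer, it remains to show that it vanishes only for standard $W$.

Suppose that $\Delta_q(\cE)=0$. By Lemma~\ref{lem:digits}, there is a $Q=p^i$ with $w=q-q/Q$ and $Q-1\notin\cE$. Then $W$ is killed by an operator $\partial^{(Q-1)}+\sum_{m<Q-1}g_m\partial^{(m)}$ with $g_m\in k(x)$. This operator is nonzero and $k(x^Q)$-linear, so its kernel has dimension at most $q-q/Q$ over $\cK$. Hence $W$ is the whole kernel, and is a vector space over $k(x^Q)$.

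If $W$ contained an element outside $B_i$, a $k(x^Q)$-multiple of that element would lie in $x^{q-1}+B_i$. This is impossible because $W\subset B$. Thus $W\subset B_i$, and equality holds by comparing dimensions.
\end{proof}

\subsubsection*{Resampling}

For the rest of the section we may assume that $d$ is large in terms of $q$. Put $t=\log^2d$, and call a probability \emph{negligible} if it is $O(\exp(-ct))$.

Let $n\in\Omega$ be uniform. Select each point of $S$ independently with probability $t/d$, and let $n'$ be obtained from $n$ by replacing the selected coordinates with new independent uniform digits. Given the selected set and the coordinates outside it, $n$ and $n'$ are independent and identically distributed. In particular $(n,n')$ and $(n',n)$ have the same law, and for every $X\subset\Omega$,
\begin{equation}\label{eq:positive}
\Pb(n\in X\text{ and }n'\in X)\geq\Pb(n\in X)^2.
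\end{equation}

Call two vectors \emph{close} if they differ in at most $2t$ coordinates. By Chernoff's bound, $n$ and $n'$ are close except with negligible probability. If they are close, then
\begin{equation}\label{eq:G}
G=\prod_{a:\,n_a\neq n'_a}(x-a)^q\in k[x^q]
\end{equation}
has degree at most $2qt$, and multiplication by $G$ maps each of $W(n)$ and $W(n')$ into the other. By (b), close vectors therefore satisfy
\begin{equation}\label{eq:lipschitz}
|m_i(W,n)-m_i(W,n')|\leq2qt,\qquad|\sigma(n)-\sigma(n')|\leq2qt.
\end{equation}

\begin{lemma}\label{lem:persistence}
Let $n\mapsto W_n$ be any map from $\Omega$ to the subspaces of $B$. The probability that
\[
W_n\text{ is nonstandard},\qquad\delta_{W_n}(n)\leq d/5,\qquad W_{n'}=W_n
\]
all hold is negligible, uniformly in the map.
\end{lemma}

\begin{proof}
By \eqref{eq:lipschitz}, it suffices to treat the event that $W_n=W_{n'}$ is a nonstandard space $W$ with $\delta_W(n)\leq d/4$ and $\delta_W(n')\leq d/4$. This event is symmetric in $n$ and $n'$. Its probability is thus at most twice the probability that
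\[
W_n\text{ is nonstandard}\quad\text{and}\quad\delta_{W_n}(n')\leq\delta_{W_n}(n)\leq d/4.
\]
Condition on a value of $n$ for which $W=W_n$ is nonstandard and $\delta_W(n)\leq d/4$. By Lemma~\ref{lem:index}, $\delta_W(n')-\delta_W(n)$ is then a sum of $d$ independent variables. Each is $O(1)$ and is nonzero with probability at most $t/d$, so the sum has variance $O(t)$. By Proposition~\ref{prop:stable}, its mean is
\[
\frac td\bigl(\Ex\,\delta_W-\delta_W(n)\bigr)\geq\frac t4.
\]
By Bernstein's inequality, it is nonpositive with probability at most $\exp(-ct)$.
\end{proof}

\begin{definition}
A vector $n\in\Omega$ is \emph{typical} if, for all $1\leq i\leq e$,
\[
|\mu_i(n)|\leq\sqrt d\log d
\qquad\text{and}\qquad
m_1(B_i,n)\geq\sigma(n)+\min_{1\leq h\leq i}\mu_h(n)-4q^2t.
\]
\end{definition}

\begin{proposition}\label{prop:typical}
The probability that $n$ is not typical is negligible.
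\end{proposition}

\begin{proof}
The variables $\rho_i(n_a)-n_a$ are independent and bounded, with mean zero. So the first condition follows from \eqref{eq:mu} and Hoeffding's inequality.

Fix $i$. For $1\leq w\leq\dim B_i$, let $V_{w,n}$ be the span of the first $w$ basis elements $F_1,\ldots,F_w$ of $B_i(n)$. Their mean degree is at most $\sigma(n)+\mu_i(n)$. Under the first condition, we therefore have $\delta_{V_{w,n}}(n)\leq w\mu_i(n)\leq d/5$.

Say that $w<\dim B_i$ is a \emph{gap} for $n$ if $m_{w+1}(B_i,n)-m_w(B_i,n)>4qt$. Suppose that $w$ is a gap and that $n'$ is close to $n$. Then $GF_1,\ldots,GF_w\in B_i(n')$ have degree less than $m_{w+1}(B_i,n')$, by \eqref{eq:lipschitz}. By (a), this gives $V_{w,n'}=V_{w,n}$. Applying Lemma~\ref{lem:persistence} for each $w$, we conclude that, except with negligible probability, $V_{w,n}$ is standard for every gap $w$.

Assume this. Let $w$ be the first gap, or $w=\dim B_i$ if there is none. Then $V_{w,n}=B_h$ for some $1\leq h\leq i$, and
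\[
m_1(B_i,n)\geq m_w(B_i,n)-4q^2t\geq\sigma(n)+\mu_h(n)-4q^2t.\qedhere
\]
\end{proof}

\subsubsection*{Extra zeros}

For $W\subset B$ and $n\in\Omega$, let
\[
Z(W,n)=\{a\in S : n_a\neq q-1,\ n_a\notin\Sigma_a(W)\}.
\]
At these points every element of $W(n)$ vanishes to order greater than $n_a$. Note that $Z(B,n)=\emptyset$.

For $1\leq w\leq q-1$, say that $W\subset B$ is \emph{$w$-admissible for $n$} if $\dim W\geq w$, $W\not\subset B_{e-1}$, and $W$ is spanned by elements of $B(n)$ of degree at most $\sigma(n)+4qtw$. Let $z_w(n)$ be the maximum of $\#Z(W,n)/d$ over all such $W$, or $0$ if there are none.

\begin{proposition}\label{prop:zeros}
We have $\Ex\,z_1\ll d^{-2\eta}\log d$.
\end{proposition}

\begin{proof}
Since $\dim B=q-1$, we have $z_{q-1}=0$. As $2\eta=\frac12\cdot2^{-(q-2)}$, it suffices to prove
\begin{equation}\label{eq:recursion}
(\Ex\,z_w)^2\leq\Ex\,z_{w+1}+O(d^{-1/2}\log d)\qquad(1\leq w\leq q-2).
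\end{equation}
For each $n$ choose a space $W_n$ attaining $z_w(n)$, and put $Z_n=Z(W_n,n)$. If there is no admissible space, put $W_n=0$ and $Z_n=\emptyset$. By \eqref{eq:positive} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\Ex\,\#(Z_n\cap Z_{n'})\geq\sum_{a\in S}\Pb(a\in Z_n)^2\geq d\,(\Ex\,z_w)^2.
\end{equation}

We now bound the left side from above. Suppose that $Z_n\cap Z_{n'}\neq\emptyset$. Then $W_n\neq B$ and $W_n\not\subset B_{e-1}$, so $W_n$ is nonstandard. By (b), $\delta_{W_n}(n)\leq4q^3t\leq d/5$. By Lemma~\ref{lem:persistence} and Proposition~\ref{prop:typical}, after discarding an event of negligible probability we may assume that $W_n\neq W_{n'}$, that $n$ is typical, and that $n'$ is close to $n$.

The space $V=W_n+W_{n'}$ then has dimension at least $w+1$. Take the spanning sets of $W_n$ and $W_{n'}$ given by admissibility, and multiply the second by the polynomial $G$ of \eqref{eq:G}. By \eqref{eq:lipschitz}, we can extract a basis of $V$ consisting of elements of $W_n(n)\cup W_{n'}(n)$ of degree at most $\sigma(n)+4qt(w+1)$. In particular $V$ is $(w+1)$-admissible for $n$.

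Let $Y=\{a\in Z_n\cap Z_{n'}:n_a=n'_a\}$, with indicator vector $1_Y$. Each element of our basis vanishes to order greater than $n_a$ at every $a\in Y$, so it lies in $V(n+1_Y)$. From (b) and typicality respectively, we get
\[
D_V(n+1_Y)\leq(\sigma(n)+4q^2t)\dim V,
\qquad
D_V(n)\geq(\sigma(n)-2\sqrt d\log d)\dim V.
\]
By Lemma~\ref{lem:index}, $D_V(n+1_Y)-D_V(n)=q\,\#(Y\setminus Z(V,n))$. Therefore
\[
\#(Z_n\cap Z_{n'})\leq\#Y+2t\leq d\,z_{w+1}(n)+O(\sqrt d\log d).
\]
Taking expectations and comparing with \eqref{eq:CS} proves \eqref{eq:recursion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rare}]
Put $\ell=\lceil20q^3t\rceil$. Choose $n^0\in\Omega$ and $a_0,\ldots,a_{\ell-1}\in S$ uniformly and independently. Let $n^{j+1}$ be obtained from $n^j$ by adding $1$ modulo $q$ to the coordinate at $a_j$. Each $n^j$ is uniform, and $a_j$ is independent of $n^j$. Call step $j$ a \emph{reset} if the coordinate passes from $q-1$ to $0$, and let $\ell'$ be the number of steps that are not resets. Let $H_j$ be the monic element of least degree in $B(n^j)$. It is a function of $n^j$.

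The following conditions hold except with probability $O(d^{-2\eta}\log^3d)$.
\begin{enumerate}
\item Every $n^j$ is typical. This is Proposition~\ref{prop:typical}.
\item We have $\ell'\geq\ell/4$. Indeed, the $a_j$ are distinct except with probability $O(\ell^2/d)$. Given distinct $a_j$, the steps are resets independently with probability $1/q\leq1/2$.
\item For $1\leq i<e$, the integer $s_i(n^\ell)-|n^\ell|$ does not lie in $[0,3q\ell]$. It is a sum of $d$ independent copies of a bounded nonconstant variable. By the Berry--Esseen theorem, it lies in this interval with probability $O(\ell/\sqrt d)$.
\item For each $j<\ell$ such that the line $\cK H_j$ is $1$-admissible for $n^j$, we have $a_j\notin Z(\cK H_j,n^j)$. This fails with probability at most $\ell\,\Ex\,z_1$, and Proposition~\ref{prop:zeros} applies.
\end{enumerate}
Assume these conditions, and assume that $n^\ell$ is minimal. We show that $n^\ell$ is not degenerate.

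By minimality and condition 3, $s_i(n^\ell)-|n^\ell|>3q\ell$ for $1\leq i<e$. One step changes this difference by less than $2q$. So \eqref{eq:mu} gives $\mu_i(n^j)\geq\mu_e+\ell$ for all $j$ and all $1\leq i<e$. If $e>1$, typicality then yields
\[
m_1(B_{e-1},n^j)>\sigma(n^j)+\mu_e\geq\deg H_j.
\]
Hence $H_j\notin B_{e-1}$, which also holds trivially if $e=1$. Thus $\cK H_j$ is $1$-admissible for $n^j$.

If step $j$ is not a reset, condition 4 now says that the order of $H_j$ at $a_j$ is congruent to $n^j_{a_j}$ modulo $q$. It is then equal to $n^j_{a_j}$, since otherwise $H_j/(x-a_j)^q$ would be a shorter element of $B(n^j)$. Therefore
\begin{equation}\label{eq:killed}
H_j\notin B(n^{j+1})\quad\text{if step $j$ is not a reset.}
\end{equation}

Typicality also gives $m_1(B,n^0)\geq\sigma(n^0)+\mu_e-4q^2t$. The $q-1$ numbers $m_i(B,n^0)$ have mean $\sigma(n^0)+\mu_e$, so
\begin{equation}\label{eq:top}
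m_{q-1}(B,n^0)\leq\sigma(n^0)+4q^3t.
\end{equation}

Set $M_\ell=|n^\ell|+\lfloor|n^\ell|/(q-1)\rfloor$. Going backwards, put $M_j=M_{j+1}+q$ if step $j$ is a reset, and $M_j=M_{j+1}$ otherwise. Let
\[
X_j=\{F\in B(n^j):\deg F<M_j\}.
\]
We must prove that $X_\ell=0$.

No element of $B$ has order $\equiv-1\pmod q$ at any point of $k$. So at a reset we have $X_j=(x-a_j)^qX_{j+1}$, and the dimension is unchanged. At any other step $X_{j+1}\subset X_j$. If $X_j\neq0$, then $H_j\in X_j$, so this inclusion is strict by \eqref{eq:killed}. It therefore suffices to show that $\dim_kX_0=\ell'$.

Let $\nu(M)=M-\lfloor M/q\rfloor$ be the dimension of the space of polynomials in $B$ of degree less than $M$. Then $\nu(M_\ell)=|n^\ell|$, and so
\[
\nu(M_0)=|n^\ell|+(q-1)(\ell-\ell')=|n^0|+\ell'.
\]
Since $M\geq q\nu(M)/(q-1)-1$ and $\ell'\geq5q^3t$, it follows from \eqref{eq:top} that $M_0\geq m_{q-1}(B,n^0)$. We may thus apply (c) to both $B(0)$ and $B(n^0)$. By Lemma~\ref{lem:index}, this gives $\dim_kX_0=\nu(M_0)-|n^0|=\ell'$.
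\end{proof}

\section{The Hasse--Witt invariant}

Let $S$ again be the set of roots of $N$. The next two proofs assume that $d$ is large. For bounded $d$, Theorem~\ref{thm:characters} is vacuous, and Theorem~\ref{thm:main} follows from \eqref{eq:lambda}, \eqref{eq:genus} and the bound $\gamma(\chi)\leq d$.

By \eqref{eq:mertens}, if $X\subset\Omega$ has density $\beta$, then $n(\chi)\in X$ for a proportion $O(\beta\log d)$ of the characters modulo $N$. The same holds with $n(\chi^{p^i})$ in place of $n(\chi)$, because the $p$-th power map permutes the $k$-valued characters.

\begin{proof}[Proof of Theorem~\ref{thm:characters}]
Suppose that $\gamma(\chi)<b(\chi)$, and choose $0\leq i<e$ with $s(\chi^{p^i})$ as small as possible. Then $n(\chi^{p^i})$ is minimal by \eqref{eq:rotation}. It is degenerate by Proposition~\ref{prop:criterion}, because $\gamma(\chi^{p^i})=\gamma(\chi)$. By Theorem~\ref{thm:rare}, the proportion of such $\chi$ is $O(d^{-2\eta}\log^4d)=O(d^{-\eta})$.
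\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For uniform $n$, each $s_i(n)$ is a sum of $d$ independent uniform digits. By Hoeffding's inequality and \eqref{eq:rotation}, we have $b(\chi)=d/2+O(\sqrt d\log d)$ for all but a proportion $O(1/d)$ of the characters. Also $0\leq\gamma(\chi)\leq d$ for every $\chi$. Theorem~\ref{thm:characters} therefore gives
\[
\sum_\chi\Bigl|\gamma(\chi)-\frac d2\Bigr|\ll\varphi(N)\,d^{1-\eta}.
\]
There are $\varphi(N)/(q-1)$ even characters, so both asymptotic formulas follow from \eqref{eq:lambda}. By \eqref{eq:genus} and \eqref{eq:mertens}, we have $2g_N=\varphi(N)(\deg N+O(\log 2d))$, which gives the last assertion.
\end{proof}

Over a prime field, the unit roots determine the whole Newton polygon.

\begin{corollary}\label{cor:ordinary}
Let $q=p$ and let $N$ be squarefree. For all but $O(\varphi(N)d^{-\eta})$ characters $\chi$ modulo $N$, every reciprocal root of $L^*(u,\chi)$ has $p$-adic valuation $0$ or $1$.
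\end{corollary}

\begin{proof}
We may assume that $\chi\neq1$ and that both $\chi$ and $\chi^{-1}$ attain the digit bound. Let $d_0$ be the total degree of the primes dividing $N$ at which $\chi$ is unramified. Let $\epsilon=1$ if $\chi$ is even, that is, if $p-1$ divides $s(\chi)$, and let $\epsilon=0$ otherwise.

The digits of $\chi$ and $\chi^{-1}$ add up to $p-1$ at ramified points, and both equal $p-1$ at unramified points. Hence $b(\chi)+b(\chi^{-1})=d+d_0-1+\epsilon$. Removing the Euler factors, we see that $L^*(u,\chi)$ and $L^*(u,\chi^{-1})$ together have
\[
d-d_0-1-\epsilon=\deg L^*(u,\chi)
\]
unit roots. By the functional equation, $\alpha\mapsto p/\alpha$ maps the unit roots of $L^*(u,\chi^{-1})$ to reciprocal roots of $L^*(u,\chi)$ of valuation~$1$. This accounts for all the reciprocal roots.
\end{proof}

\section{Zeros of Goss $L$-series}

In this section $q=p$. Put $\pi=1/T$, and $\langle f\rangle=f\pi^{\deg f}$ for monic $f$. For $y\in\Z_p$, the Goss $L$-series of $\bar\chi$ is
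\[
L(u,y,\bar\chi)=\sum_{m\geq0}C_mu^m,\qquad
C_m=\sum_{\substack{f\text{ monic}\\ \deg f=m}}\bar\chi(f)\langle f\rangle^y\in\F_p(\bar\chi)[\![\pi]\!].
\]
Write $y=p^{v_1}+p^{v_2}+\cdots$ with $v_1\leq v_2\leq\cdots$, each exponent occurring at most $p-1$ times. Let $y_r$ be the sum of the first $r$ terms, with $y_r=\infty$ if there are fewer than $r$ terms. Once the digit bound is attained, the method of Diaz-Vargas \cite{DV} computes the Newton polygon.

\begin{proposition}\label{prop:slopes}
Write $s(\chi)=j(p-1)+r$ with $0\leq r<p-1$, and suppose that $\gamma(\chi)=j$. Then for all $y\in\Z_p$ and $h\geq0$,
\[
\ord_\pi C_{j+h}=\sum_{l=1}^hy_{l(p-1)-r}.
\]
\end{proposition}

\begin{proof}
For $h=0$ this is the hypothesis, so let $h\geq1$ and $m=j+h$. Write $f=T^m+x_1T^{m-1}+\cdots+x_m$ with $x_l\in\F_p$. Then
\[
\langle f\rangle^y=\prod_i\Bigl(1+\sum_{l=1}^mx_l\pi^{lp^{v_i}}\Bigr)
=\sum_g\pi^{\sum_ig(i)p^{v_i}}\prod_{l=1}^mx_l^{\#g^{-1}(l)},
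\]
where $g$ runs over the finitely supported maps from the indices $i$ to $\{0,\ldots,m\}$. Also, $\bar\chi(f)=\prod_af(a)^{n_a}$ is a polynomial of degree at most $s(\chi)$ in the $x_l$.

A monomial has nonzero sum over $\F_p^m$ only if all its exponents are positive multiples of $p-1$. Counting the degree in $x_l,\ldots,x_m$, we see that $g$ contributes to $C_m$ only if
\[
\#\{i:g(i)\geq l\}\geq r_l:=(h-l+1)(p-1)-r\qquad(1\leq l\leq h).
\]
If $y_{r_1}=\infty$, there is no such $g$, and $C_m=0$ as claimed. Otherwise, every such $g$ satisfies
\[
\sum_ig(i)p^{v_i}=\sum_{l=1}^m\ \sum_{g(i)\geq l}p^{v_i}\geq\sum_{l=1}^hy_{r_l}.
\]
Equality holds exactly when $g\leq h$ and, for each $l\leq h$, the multiset $\{v_i:g(i)\geq l\}$ is $\{v_1,\ldots,v_{r_l}\}$. These maps $g$ form one orbit under the permutations of indices with equal $v_i$. Their number is a product of multinomial coefficients with upper entries less than $p$, so it is prime to $p$. Each of them has coefficient
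\begin{equation}\label{eq:leading}
\sum_{x_1,\ldots,x_m\in\F_p}\bar\chi(f)\,(x_1\cdots x_{h-1})^{p-1}x_h^{p-1-r}.
\end{equation}

For degree reasons, the only monomial of $\bar\chi(f)$ that contributes to \eqref{eq:leading} is $x_h^r(x_{h+1}\cdots x_m)^{p-1}$. It has the maximal degree $s(\chi)$. Its coefficient therefore equals the coefficient of $(x_{h+1}\cdots x_m)^{p-1}$ in
\[
\prod_{a\in S}(a^j+x_{h+1}a^{j-1}+\cdots+x_m)^{n_a}.
\]
Since $s(\chi)<(j+1)(p-1)$, this last coefficient is $(-1)^j\sum\bar\chi(f)$, the sum being over monic $f$ of degree $j$. It is nonzero by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goss}]
By Theorem~\ref{thm:characters}, we may assume that $\gamma(\chi)=b(\chi)$. This condition does not involve $y$. By Proposition~\ref{prop:slopes}, the Newton polygon of $L(u,y,\bar\chi)$ begins with a horizontal segment of length $b(\chi)$. It continues with segments of length one, whose slopes are the finite values among the $y_{l(p-1)-r}$, $l\geq1$. These slopes are positive and strictly increasing. Each such segment gives one simple zero, defined over $\F_p(\bar\chi)(\!(\pi)\!)$.
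\end{proof}

We have not tried to optimize $\eta$. When $q\neq p$, Theorem~\ref{thm:characters} counts the unit roots but does not determine the intermediate slopes. In view of \cite{Bla} and Corollary~\ref{cor:ordinary}, we ask the following.

\begin{question}
Let $q\neq p$ and let $N$ be squarefree of large degree. For almost all $\chi$ modulo $N$, is the Newton polygon of $L^*(u,\chi)$ the generic one for its ramification type?
\end{question}

\end{document}
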